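\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Semi-convex entire solutions]{A Liouville theorem for semi-convex entire solutions of Hessian quotient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every semi-convex admissible solution of $\s_k(D^2u)/\s_l(D^2u)=1$ in $\R^n$ is a quadratic polynomial when $k-l\le 2$. No growth condition is imposed. The same holds for $\s_k(D^2u)=1$, for every $k$, if the $k$-th eigenvalue of $D^2u$ stays away from zero. The proof rests on a concavity inequality that holds for each large eigenvalue of the Hessian.
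\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\s_k$ be the $k$-th elementary symmetric polynomial on $\R^n$, with $\s_0=1$, and let
\[\Gamma_k=\{\la\in\R^n:\ \s_1(\la)>0,\dots,\s_k(\la)>0\}.\]
For a function $u$ we write $\la_1\ge\dots\ge\la_n$ for the eigenvalues of $D^2u$. We call $u$ admissible if $\la\in\Gamma_k$ at every point.

The Liouville problem for the Hessian quotient equation asks whether an admissible solution of
\begin{equation}\label{eq:quot}
\frac{\s_k}{\s_l}(D^2u)=1\quad\text{in }\R^n,\qquad 0\le l<k\le n,
\end{equation}
has to be a quadratic polynomial.

For $k=n$ and $l=0$ this is the J\"orgens--Calabi--Pogorelov theorem. In general a further hypothesis is needed, by the examples of Warren \cite{Wa}. Chang and Yuan \cite{CY} treated almost convex solutions of $\s_2=1$, and conjectured that a lower bound on $D^2u$ suffices for $\s_k=1$. Shankar and Yuan \cite{SY} proved this for $k=2$. Their theorem also covers $\s_2/\s_1=1$, after a multiple of $|x|^2$ is subtracted. For $k\ge3$, the results known to us assume either quadratic growth or convexity. The first kind includes the theorems of Bao--Chen--Guan--Ji \cite{BCGJ}, Zhang \cite{Zh} and Hu--Jiao \cite{HJ}. The second includes those of Zhou--Zhu \cite{ZZ} for $l=0$ and Cao--Jiang \cite{CJ} for $k=n$.

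The equations with $k-l\le2$ are exactly those for which interior Hessian estimates hold. Lu \cite{Lu} found singular solutions for $k-l\ge3$, and estimates for $k-l\le 2$ were obtained by Mei--Yan \cite{MY}, Li--Wu \cite{LW}, Dong--Zhang \cite{DZ} and Qiu--Yan \cite{QY}. These estimates depend on the size of $u$ on a ball. Rescaling them therefore gives rigidity only when the growth of $u$ is controlled. Our purpose is to prove the theorem of Shankar and Yuan in the whole range $k-l\le2$, with no such control.

A function $u$ is called semi-convex if for some constant $A>0$
\[D^2u(x)\ge -AI\qquad\text{for all }x\in\R^n.\]

\begin{thm}\label{main}
Let $0\le l<k\le n$ and $k-l\le2$. Every smooth, admissible, semi-convex solution of \eqref{eq:quot} in $\R^n$ is a quadratic polynomial.
\end{thm}

We deduce this from a statement about $\s_k$ itself.

\begin{thm}\label{main2}
Let $1\le k\le n$ and $c\ge0$. Let $u\in C^\infty(\R^n)$ be semi-convex, with
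\[\la(D^2u)\in\overline\Gamma_k,\qquad \s_k(D^2u)=c,\qquad \inf_{\R^n}\la_k(D^2u)>0.\]
Then $u$ is a quadratic polynomial.
\end{thm}

\begin{rem}
We do not prove the full conjecture of Chang and Yuan for $k\ge3$. Theorem \ref{main2} confirms it when $\inf\la_k>0$, which by \eqref{lan} below includes all admissible solutions with $\sup\la_n<0$. For $c=0$ the condition on $\la_k$ cannot be dropped, since every convex function of $k-1$ variables solves $\s_k=0$.
\end{rem}

As in \cite{CY,SY}, we pass to the Legendre--Lewy transform and look for a positive superharmonic function. The transformed equation is uniformly elliptic, but it need not be concave or convex. When $k=2$ only one eigenvalue can be large. When $k\geq 3$, as many as $k-1$ eigenvalues can tend to infinity at unrelated rates, and the third derivatives in all these directions must be controlled.

For this we use the idea of Hong and Zhang \cite{HZ}, which builds on the concavity of $\s_k/\s_{k-1}$ from Huisken--Sinestrari \cite{HS}. Under semi-convexity one separates the large eigenvalues from the bounded ones. The Hessian of $\s_k$ then controls a variation up to its radial component, and the remaining good terms control that component. Inequalities of this type for the largest eigenvalue are proved in \cite{HZ,Zh,DZ}. We need one for every large eigenvalue, and also on the boundary of $\Gamma_k$; this is Lemma \ref{lem:conc}. It gives a superharmonic function that controls all third derivatives of the transform. A blow-down then splits off a line and lowers $k$ by one, so we can argue by induction. The passage from quotients to $\s_k$ is made by adding variables, a device also used in \cite{DZ}.

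Section \ref{sec:2} sets up the transform and proves the concavity inequality. Section \ref{sec:3} constructs the superharmonic function and proves both theorems.

\section{Preliminaries}\label{sec:2}

Fix $A\ge1$ and $\delta>0$, and put $K=A+1$. For vectors with entries in decreasing order, define
\[\cS=\cS(n,k,c)=\{\la\in\overline\Gamma_k\subset\R^n:\ \s_k(\la)=c,\ \la_k\ge\delta,\ \la_n\ge-A\}.\]
The letters $C$ and $\theta$ denote large and small positive constants. They depend only on $n,k,c,A,\delta$ and may change from line to line. We write $F=\s_k$ and
\[F_p=\s_{k-1}(\la|p),\qquad F_{pq}=\s_{k-2}(\la|pq)\quad(p\ne q),\]
where $\la|p$ is $\la$ with the $p$-th entry deleted.

\subsection{The Legendre--Lewy transform}
Let $u$ be smooth with $\la(D^2u)\in\cS$. Let $w(y)$ be the Legendre transform of $u+\frac K2|x|^2$, so that $y=Du+Kx$ and $x=Dw$. The matrix $P=D^2w=(D^2u+KI)^{-1}$ has eigenvalues $\mu_i=(\la_i+K)^{-1}\in(0,1]$. If $u$ is entire, then so is $w$. It solves $G(D^2w)=0$, where
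\[G(P)=\det P\,\big(c-\s_k(P^{-1}-KI)\big).\]
Since $\det P\,\s_r(P^{-1})=\s_{n-r}(P)$, the function $G$ is a linear combination of the $\s_r(P)$. In particular it is a polynomial on all symmetric matrices. Put
\[G^{ij}=\frac{\partial G}{\partial P_{ij}}(D^2w),\qquad L=G^{ij}\partial_{y_i}\partial_{y_j}.\]
The Newton tensors of a Hessian are divergence free \cite{Re}, and so
\begin{equation}\label{divfree}
\partial_iG^{ij}=0.
\end{equation}

Differentiating the equation gives $Lw_e=0$ and $Lw_{ee}=-G''(D^2w_e,D^2w_e)$ for every direction $e$. At a point where $P$ is diagonal, the chain rule and $Lw_e=0$ give, for any function $\phi$,
\begin{equation}\label{chain}
\begin{gathered}
G^{ii}=\det P\,\frac{F_i}{\mu_i^2},\qquad w_{pqr}=-\mu_p\mu_q\mu_r\,u_{pqr},\\
L\phi=\det P\sum_iF_i\,\phi_{x_ix_i},\qquad G^{ij}\phi_{y_i}\phi_{y_j}=\det P\sum_iF_i\,\phi_{x_i}^2 .
\end{gathered}
\end{equation}
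We also use the formula
\begin{equation}\label{trace}
\frac{d^2}{ds^2}\Big|_{s=0}\tr f(X+sY)=\sum_{p,q}f'[x_p,x_q]\,Y_{pq}^2,\qquad X=\operatorname{diag}(x_1,\dots,x_n).
\end{equation}
Here $f'[x,y]=\frac{f'(x)-f'(y)}{x-y}$ and $f'[x,x]=f''(x)$.

\subsection{Symmetric functions}
The following facts are standard; see for example \cite{HS}. The closed cone is $\overline\Gamma_k=\{\s_1\ge0,\dots,\s_k\ge0\}$, and its points with $\s_k>0$ belong to $\Gamma_k$. If $\la\in\overline\Gamma_k$, then $\la|p\in\overline\Gamma_{k-1}$. Hence $F_p\ge0$, $F_{pq}\ge0$ and $\la_k+\dots+\la_n\ge0$. The last inequality gives
\begin{equation}\label{lan}
(n-k)\la_k\ge-\la_n .
\end{equation}
The function $\s_k^{1/k}$ is concave on $\Gamma_k$, and $q_k=\s_k/\s_{k-1}$ is concave on $\Gamma_{k-1}$. For every $\la$,
\begin{equation}\label{sq}
\sum_p\s_{k-1}(\la|p)\la_p^2=\s_1\s_k-(k+1)\s_{k+1}.
\end{equation}

We call $\eta\in\R^n$ \emph{tangent} at $\la$ if $\sum_pF_p\eta_p=0$, and we set
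\[\cB(\eta,\tilde\eta)=-\sum_{p\ne q}F_{pq}\,\eta_p\tilde\eta_q .\]

\begin{lem}\label{lem:basic}
Let $\la\in\cS$. Then:
\begin{enumerate}
\item[(a)] $\la_k\le C$;
\item[(b)] $F_p>0$ for all $p$, and $\s_{k+1}(\la)<0$ if $c=0$;
\item[(c)] $\cB$ is positive semi-definite on tangent vectors.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume $\la_k\ge A$. Each monomial of $\s_k$ with a negative factor has modulus at most $A\la_1\cdots\la_{k-1}$. Hence $c\ge\la_1\cdots\la_{k-1}\big(\la_k-\binom nkA\big)$, and so $\la_k\le\binom nkA+c\,\delta^{1-k}$.

(b) If $c>0$, then $\la\in\Gamma_k$ and $F_p>0$. Suppose $c=0$ and $F_p=0$. Then $k\geq 2$, and both $\s_{k-1}$ and $\s_k$ vanish at $\la|p$. A multiple zero of a derivative of a real-rooted polynomial is a zero of the polynomial itself. Apply this to the product of the factors $z+\la_i$ with $i\neq p$ and $\la_i\ne0$. It shows that $\la|p$ has at most $k-2$ nonzero entries, contrary to $\la_k>0$. Thus $F_p>0$, and \eqref{sq} gives $\s_{k+1}<0$.

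(c) For $c>0$ this follows from the concavity of $\s_k^{1/k}$. For $c=0$, part (b) gives $\s_{k-1}>0$, so $\la\in\Gamma_{k-1}$. For tangent $\eta$ we then have $\cB(\eta,\eta)=-\s_{k-1}\partial_\eta^2q_k\ge0$.
\end{proof}

We next describe $\cS$ near infinity. Let $0\le j\le k-1$ and $m=k-j$. Put $c_0=c$, and $c_j=0$ for $j\ge1$. For $\la_1,\dots,\la_j>0$ write
\[t_a=\frac1{\la_a}\ \ (a\le j),\qquad \Pi=\la_1\cdots\la_j,\qquad \nu=(\la_{j+1},\dots,\la_n).\]
Then $\s_i(\la)=\Pi\sum_{r=0}^j\s_r(t)\s_{i-j+r}(\nu)$ for all $i$. In particular
\begin{equation}\label{H}
\s_k(\la)-c=\Pi\,H(t,\nu),\qquad H=\sum_{r=0}^j\s_r(t)\s_{m+r}(\nu)-c\,t_1\cdots t_j .
\end{equation}
The polynomial $H$ is affine in each variable. Subscripts on $H$ denote derivatives in $t_a$ for $a\le j$, and in $\nu_p=\la_p$ for $p>j$. Let $\bar\nu\in\cS(n-j,m,c_j)$. By Lemma \ref{lem:basic}(b), at $(0,\bar\nu)$ we have
\begin{equation}\label{Hder}
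H=0,\qquad H_p=S_p:=\s_{m-1}(\bar\nu|p)>0,\qquad H_a=-\omega<0 .
\end{equation}
Here $\omega=c-\s_{m+1}(\bar\nu)$ if $j=1$, and $\omega=-\s_{m+1}(\bar\nu)$ if $j\ge2$.

\begin{lem}\label{lem:limit}
Every sequence in $\cS(n,k,c)$ has a subsequence along which, for some $0\le j\le k-1$,
\[\la_1,\dots,\la_j\to\infty,\qquad \nu\to\bar\nu\in\cS(n-j,k-j,c_j).\]
Along this subsequence, for distinct $a,b\le j$ and for $p>j$,
\begin{equation}\label{asym}
\begin{aligned}
F_p&=(1+o(1))\,\Pi S_p,&\qquad F_{ap}&=(1+o(1))\,t_aF_p,\\
F_a&=(1+o(1))\,\Pi\omega t_a^2,&\qquad F_{ab}-t_aF_b&=(1+o(1))\,t_bF_a .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}(a), at most $k-1$ entries are unbounded. For $j\le i\le k$ we have $\s_i(\la)/\Pi\to\s_{i-j}(\bar\nu)$, which proves the first statement. Differentiating \eqref{H} and using $H=0$, we get
\begin{gather*}
F_p=\Pi H_p,\qquad F_a=-\Pi t_a^2H_a,\qquad F_{ap}=\Pi t_a(H_p-t_aH_{ap}),\\
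F_{ab}-t_aF_b=\Pi t_a^2t_b(-H_a+t_bH_{ab}).
\end{gather*}
Now \eqref{asym} follows from \eqref{Hder}.
\end{proof}

From now on $t_a=1/\la_a$ for every positive entry. Arguing by contradiction with \eqref{asym}, we obtain the following uniform bounds.

\begin{lem}\label{lem:coef}
If $M$ is large enough and $\la\in\cS$ has $\la_a\ge M$, then $F_{ap}\ge0.9\,t_aF_p$ for all $p\ne a$. If also $\la_b\ge M$ with $b\ne a$, then
\[F_{ab}\ge t_aF_b+0.9\,t_bF_a,\qquad t_b^2F_a\ge0.9\,t_a^2F_b .\]
\end{lem}

The next lemma is the concavity inequality. The index $a$ need not be $1$.

\begin{lem}\label{lem:conc}
For all sufficiently large $M$ the following holds. If $\la\in\cS$, $\la_a\ge M$ and $\eta$ is tangent at $\la$, then
\begin{equation}\label{conc}
\la_a\cB(\eta,\eta)+\frac32\sum_{\la_p<M}F_p\eta_p^2+\frac12\sum_{p\ne a,\ \la_p\ge M}F_p\eta_p^2\ \ge\ \Big(1+\frac1{6k}\Big)F_a\eta_a^2 .
\end{equation}
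\end{lem}

\begin{proof}
Suppose that \eqref{conc} fails along a sequence with $M\to\infty$. Pass to a subsequence as in Lemma \ref{lem:limit}, with $a\le j$ fixed. Put $\xi_b=t_b\eta_b$ for $b\le j$, and $\eta'=(\eta_p)_{p>j}$. We may assume that $|\xi|^2+|\eta'|^2=1$ and $(\xi,\eta')\to(\bar\xi,\bar\eta)$. We claim that
\begin{equation}\label{claim}
\liminf\frac{\la_a}{\Pi}\cB(\eta,\eta)+\frac32\sum_{p>j}S_p\bar\eta_p^2\ \ge\ \gamma\,\omega\,\bar\xi_a^2,\qquad \gamma=\min\Big\{\frac65,\frac k{k-1}\Big\}.
\end{equation}
Granting this, divide the failed inequality by $\Pi$ and pass to the limit using \eqref{asym}. We get
\[\gamma\,\bar\xi_a^2+\frac12\sum_{b\ne a}\bar\xi_b^2\le\Big(1+\frac1{6k}\Big)\bar\xi_a^2,\]
so $\bar\xi=0$. Since $\cB\ge0$, the failed inequality then forces $\bar\eta=0$, which contradicts the normalization.

The proof of \eqref{claim} uses only that $\eta$ is tangent and that $(\xi,\eta')$ converges.

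\smallskip
\textbf{Case 1: $j\ge2$ or $c=0$.} Here $\omega=-\s_{m+1}(\bar\nu)$. As $\s_m(\bar\nu)=0$, we have $\s_m(\bar\nu|q)=-\bar\nu_qS_q$. Applying \eqref{sq} to $\bar\nu$ and to $\bar\nu|q$ gives
\begin{equation}\label{ids}
\sum_pS_p\bar\nu_p^2=(m+1)\omega,\qquad \sum_{p\ne q}\s_{m-2}(\bar\nu|pq)\,\bar\nu_p^2=S_q\big(\s_1(\bar\nu)+(m-1)\bar\nu_q\big).
\end{equation}
Along the line $\la+s\eta$ we have $\dot t_b=-t_b\xi_b$ and $\ddot t_b=2t_b\xi_b^2$. Put $\hat\eta=\big((-t_b\xi_b)_{b\le j},\eta'\big)$. Tangency means $DH(\hat\eta)=0$, and in the limit this gives $\sum_pS_p\bar\eta_p=0$. Differentiating \eqref{H} twice, we find for tangent $\eta$
\begin{equation}\label{B}
\Pi^{-1}\cB(\eta,\eta)=-2\sum_{b\le j}H_bt_b\xi_b^2-D^2H(\hat\eta,\hat\eta).
\end{equation}
Define the radial component $r$ of $\bar\eta$ by
\[\sum_pS_p\bar\nu_p\bar\eta_p=(m+1)\,\omega r .\]
By \eqref{ids} and the Cauchy--Schwarz inequality,
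\begin{equation}\label{radial}
\sum_pS_p\bar\eta_p^2\ge(m+1)\,\omega r^2\ge2\omega r^2 .
\end{equation}

We test $\cB$ against an explicit vector $v$. Set $v_p=\nu_p^2$ for $p>j$, $v_a=\zeta\la_a^2$, and $v_b=0$ for the other $b\le j$. We choose $\zeta=\sum_pH_p\nu_p^2/H_a$, which makes $v$ tangent. By \eqref{ids}, $\zeta\to-(m+1)$. The vector $\hat v$ has entry $-\zeta$ in the place $a$, and it is bounded. So \eqref{B} gives
\[\Pi^{-1}\cB(v,v)=(1+o(1))\,2(m+1)^2\omega\,\la_a .\]
Next, $\hat\eta\to(0,\bar\eta)$ and $H_{aq}\to\s_m(\bar\nu|q)=-\bar\nu_qS_q$. With \eqref{ids} and $\sum_qS_q\bar\eta_q=0$ we obtain
\[D^2H(\hat v,\hat\eta)\to\big[(m-1)-(m+1)\big]\sum_qS_q\bar\nu_q\bar\eta_q=-2(m+1)\,\omega r .\]
The polarized form of \eqref{B} therefore yields
\[\Pi^{-1}\cB(v,\eta)=-2H_a\zeta\xi_a-D^2H(\hat v,\hat\eta)\to-2(m+1)\,\omega\,(\bar\xi_a-r).\]
By Lemma \ref{lem:basic}(c), $\cB(\eta,\eta)\ge\cB(v,\eta)^2/\cB(v,v)$. Hence
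\[\liminf\frac{\la_a}{\Pi}\cB(\eta,\eta)\ge2\omega(\bar\xi_a-r)^2 .\]
Finally $2(\bar\xi_a-r)^2+3r^2\ge\frac65\bar\xi_a^2$. Together with \eqref{radial}, this proves \eqref{claim} with the constant $\frac65$.

\smallskip
\textbf{Case 2: $j=1$ and $c>0$.} Now $a=1$ and $\Pi=\la_1$. Put $S=\s_{k-1}(\nu)=F_1>0$. The equation reads $\la_1=g(\nu)$, where
\[g=g_1+g_2,\qquad g_1=\frac cS,\qquad g_2=-\frac{\s_k(\nu)}S .\]
Let dots denote derivatives in the direction $\eta'$. Then $\eta_1=\dot g$ and $\cB(\eta,\eta)=S\ddot g$. We have $Sg_2\to\tilde\omega:=-\s_k(\bar\nu)>0$ and $\omega=c+\tilde\omega$. Each $\dot g_i/g_i$ differs from $\dot g/g=\xi_1$ by a bounded quantity. So we may assume $\dot g_i/g_i\to z_i$, and then $\omega\bar\xi_1=cz_1+\tilde\omega z_2$.

The concavity of $\s_{k-1}^{1/(k-1)}$ gives $\ddot g_1\ge\frac k{k-1}\dot g_1^2/g_1$. Thus $\liminf S\ddot g_1\ge\frac k{k-1}cz_1^2$.

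Since $\nu\in\overline\Gamma_{k-1}$ and $g_2\to\infty$, the vectors $(g_2,\nu)$ eventually lie in $\cS(n,k,0)$. The vector $(\dot g_2,\eta')$ is tangent there. Case 1 gives
\[\liminf S\ddot g_2+\frac32\sum_pS_p\bar\eta_p^2\ge\frac65\,\tilde\omega z_2^2 .\]
Adding the two inequalities and using $cz_1^2+\tilde\omega z_2^2\ge\omega\bar\xi_1^2$, we obtain \eqref{claim}.
\end{proof}

We now compactify the range of $D^2w$. Let $\cK=\cK(n,k,c)$ be the set of symmetric matrices $P$ whose eigenvalues satisfy, for some $0\le j\le k-1$,
\[0=\mu_1=\dots=\mu_j<\mu_{j+1}\le\dots\le\mu_n,\qquad (\mu_p^{-1}-K)_{p>j}\in\cS(n-j,k-j,c_j).\]
Directly from the definition,
\begin{equation}\label{split}
0\oplus P'\in\cK(n,k,c)\quad\Longrightarrow\quad k\ge2\ \text{ and }\ P'\in\cK(n-1,k-1,0).
\end{equation}

\begin{lem}\label{lem:K}
The set $\cK$ is compact. On it, $G=0$, $\mu_n\ge\theta$ and $\theta I\le(G^{ij})\le CI$. If $P\in\cK$ is diagonal and positive definite, and $X$ is symmetric with $G^{ij}X_{ij}=0$, then
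\begin{equation}\label{Gconv}
G''(X,X)\ge-2\sum_{i,p}G^{ii}\frac{X_{ip}^2}{\mu_p}.
\end{equation}
\end{lem}

\begin{proof}
Compactness and $\mu_n\ge\theta$ follow from Lemmas \ref{lem:limit} and \ref{lem:basic}(a), applied to each $\cS(n-j,k-j,c_j)$. Near a matrix with $j$ zero eigenvalues, \eqref{H} gives
\[G=-\prod_{a\le j}(1-K\mu_a)\prod_{p>j}\mu_p\cdot H(t,\nu),\qquad t_a=\frac{\mu_a}{1-K\mu_a},\quad \nu_p=\frac1{\mu_p}-K .\]
By \eqref{Hder}, $G=0$ and $\partial G/\partial\mu_i>0$ for all $i$ at that matrix. Compactness makes the ellipticity uniform.

For \eqref{Gconv}, put $Y=P^{-1}XP^{-1}$. Its diagonal $\eta$ is tangent by \eqref{chain}. Differentiating $G(P+sX)$ twice gives
\[G''(X,X)=\det P\Big(\cB(\eta,\eta)+\sum_{p\ne q}F_{pq}Y_{pq}^2-2\sum_{i,p}\frac{F_iX_{ip}^2}{\mu_i^2\mu_p}\Big).\]
The first two terms in the parentheses are nonnegative.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{sec:3}

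\subsection{A superharmonic function}
The computations in this subsection are local. Fix $M\ge10A$ so large that Lemmas \ref{lem:coef} and \ref{lem:conc} hold for $M$ and for every larger number. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,M]$ and $\chi=1$ on $[2M,\infty)$. Define $\beta$ by $\beta=0$ on $(-\infty,M]$ and $\beta'(s)=\chi(s)/s$ for $s\geq M$. Put
\[\Psi_1=\tr\beta(D^2u).\]

\begin{prop}\label{prop:jacobi}
Let $u$ be smooth with $\la(D^2u)\in\cS$. At a point where $D^2u$ is diagonal,
\begin{equation}\label{jacobi}
\sum_iF_i(\Psi_1)_{ii}\ge\theta\sum_{\la_a>M}\chi(\la_a)\sum_{p,q}\frac{F_q\,u_{apq}^2}{\max(\la_a,\la_p)^2}.
\end{equation}
\end{prop}

\begin{proof}
The vectors $\eta^e=(u_{ppe})_p$ are tangent. By \eqref{trace} and the twice differentiated equation, the left side of \eqref{jacobi} equals
\begin{equation}\label{LPsi}
\sum_e\beta'(\la_e)\Big(\cB(\eta^e,\eta^e)+\sum_{p\ne q}F_{pq}u_{pqe}^2\Big)+\sum_{i,p,q}F_i\,\beta'[\la_p,\la_q]\,u_{pqi}^2 .
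\end{equation}
For $\tau\in[M,2M]$, call an index $a$ \emph{active} if $\la_a\ge\tau$. Put $g_e=t_e$ if $e$ is active, and $g_e=0$ otherwise. Define a symmetric array by
\[d_{pq}=\begin{cases}-t_pt_q&\text{if $p$ and $q$ are active},\\ t_p/(\la_p-\la_q)&\text{if only $p$ is active},\\ 0&\text{if neither is active}.\end{cases}\]
Then $\beta'(\la_e)=\int g_e\,\chi'(\tau)\,d\tau$ and $\beta'[\la_p,\la_q]\ge\int d_{pq}\,\chi'(\tau)\,d\tau$. Let $\cQ$ be the expression \eqref{LPsi} with $g_e$ and $d_{pq}$ in place of $\beta'(\la_e)$ and $\beta'[\la_p,\la_q]$. It suffices to prove, for each $\tau$, that
\begin{equation}\label{Qgoal}
\cQ\ge\theta\sum_{a\text{ active}}\sum_{p,q}\frac{F_q\,u_{apq}^2}{\max(\la_a,\la_p)^2}.
\end{equation}

Collecting terms, we have $\cQ=2\sum_{p<q<r}T_{pqr}u_{pqr}^2+\sum_e\cQ_e$, where
\begin{align*}
T_{pqr}&=\sum_{\text{cyclic}}(g_rF_{pq}+F_rd_{pq}),\\
\cQ_e&=g_e\cB(\eta^e,\eta^e)+F_ed_{ee}u_{eee}^2+\sum_{p\ne e}(2g_pF_{ep}+F_ed_{pp}+2F_pd_{ep})\,u_{ppe}^2 .
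\end{align*}
Until \eqref{Qa}, the indices $a,b,f$ are active and $p,q$ are not. Since $M\ge10A$, we have $d_{ap}\ge0.9\,t_a^2$. A triple with no active index has $T=0$. For the other triples, Lemma \ref{lem:coef} gives
\begin{align*}
T_{apq}&=t_aF_{pq}+F_pd_{aq}+F_qd_{ap}\ge0.9\,t_a^2(F_p+F_q),\\
T_{abp}&=t_aF_{bp}+t_bF_{ap}-t_at_bF_p+F_ad_{bp}+F_bd_{ap}\\
&\ge0.8\,t_at_bF_p+0.9\,(t_b^2F_a+t_a^2F_b),\\
T_{abf}&=\sum_{\text{cyclic}}(t_fF_{ab}-t_at_bF_f)\ge0.8\sum_{\text{cyclic}}t_at_bF_f .
\end{align*}
In the same way,
\[\cQ_p=\sum_a(2t_aF_{ap}-t_a^2F_p+2F_ad_{ap})\,u_{aap}^2\ge0.8\sum_at_a^2(F_p+F_a)\,u_{aap}^2 .\]
In $\cQ_a$, the coefficient of $u_{bba}^2$ outside $\cB$ is
\[2t_b(F_{ab}-t_aF_b)-t_b^2F_a\ge0.8\,t_b^2F_a\ge0.72\,t_a^2F_b .\]
Lemma \ref{lem:conc}, with $\tau$ in place of $M$, now gives
\begin{equation}\label{Qa}
\begin{aligned}
\cQ_a&\ge t_a^2\Big(\la_a\cB(\eta^a,\eta^a)-F_au_{aaa}^2+1.8\sum_pF_pu_{ppa}^2+0.72\sum_{b\ne a}F_bu_{bba}^2\Big)\\
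&\ge\frac{t_a^2}{6k}\sum_{i=1}^nF_iu_{iia}^2 .
\end{aligned}
\end{equation}

These bounds dominate every term on the right of \eqref{Qgoal}. For three distinct indices use the bounds on $T$, and for $p=q$ use \eqref{Qa}. The remaining terms contain $u_{aae}^2$ with $e\ne a$. If $e$ is inactive, use the bound on $\cQ_e$. If $e$ is active, use \eqref{Qa} for $\cQ_e$ together with $t_e^2F_a\ge0.9\,t_a^2F_e$.
\end{proof}

\begin{prop}\label{prop:Phi}
There are constants $\e,\alpha>0$ and a continuous function $\Phi$ on $\cK$ such that
\begin{equation}\label{Phidet}
\theta(\det P)^\alpha\le\Phi(P)\le C(\det P)^\alpha ,
\end{equation}
with the following property. If $w$ is smooth on an open set, with $D^2w\in\cK$ and $D^2w>0$, then $\Phi=\Phi(D^2w)$ is smooth there and
\begin{equation}\label{super}
L\Phi\le-\e^2\,\Phi\,|D^3w|^2 .
\end{equation}
\end{prop}

\begin{proof}
Locally $w$ is the transform of a function $u$ with $\la(D^2u)\in\cS$. We work at a point where $D^2w$ is diagonal. Call an index \emph{high} if $\la_a>2M$, and \emph{low} otherwise. Put $Z=D^3w$ and $Z_e=D^2w_e$, and let $Z^h$ consist of the entries of $Z$ with at least one high index.

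We have $\max(\la_a,\la_p)^{-1}\ge\mu_a\mu_p$ whenever $\la_a>0$. Also $(\Psi_1)_{x_q}=\sum_a\chi(\la_a)t_au_{aaq}$. Hence \eqref{jacobi}, \eqref{chain} and Lemma \ref{lem:K} give
\begin{equation}\label{LPsi1}
L\Psi_1\ge\theta\big(|Z^h|^2+|\nabla\Psi_1|^2\big),
\end{equation}
where the gradient is taken in $y$.

To control the other entries of $Z$, choose $\psi\in C^\infty(\R)$ with $\psi(s)=s^{-2}$ near $[(2M+K)^{-1},1]$. Put $\Psi_2=\tr\psi(D^2w)$. By \eqref{trace}, $L\Psi_2=\mathcal R(Z)$, where
\[\mathcal R(Z)=-\sum_e\psi'(\mu_e)\,G''(Z_e,Z_e)+\sum_{i,e,p}G^{ii}\psi'[\mu_e,\mu_p]\,Z_{eip}^2 .\]
This quadratic form has bounded coefficients.

Start from $Z-Z^h$, and change the entries with indices $(e,e,e)$, for low $e$, so that the resulting tensor $Z'$ satisfies $\sum_iG^{ii}Z'_{iie}=0$ for all $e$. Since $Z$ satisfies the same relations, $|Z-Z'|\le C|Z^h|$. Only low indices occur in $Z'$, and for these
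\[\psi'(\mu_e)=-2\mu_e^{-3},\qquad \psi'[\mu_e,\mu_p]=2\big(\mu_e^{-3}\mu_p^{-1}+\mu_e^{-2}\mu_p^{-2}+\mu_e^{-1}\mu_p^{-3}\big).\]
By \eqref{Gconv} and the symmetry in $e$ and $p$,
\[\mathcal R(Z')\ge2\sum_{i,e,p}G^{ii}\mu_e^{-2}\mu_p^{-2}(Z'_{eip})^2\ge\theta|Z'|^2 .\]
It follows that $L\Psi_2\ge\theta|Z|^2-C|Z^h|^2$.

Put $\Psi=N\Psi_1+\Psi_2$ with $N$ large. By \eqref{LPsi1} and $|\nabla\Psi_2|\le C|Z|$, there is $\e>0$ such that
\[L\Psi\ge\e\big(|Z|^2+G^{ij}\Psi_i\Psi_j\big).\]
Then $\Phi=e^{-\e\Psi}$ satisfies \eqref{super}. Both $\Psi_1+\log\det P$ and $\Psi_2$ are bounded, so \eqref{Phidet} holds with $\alpha=\e N$. We set $\Phi=0$ where $\det P=0$.
\end{proof}

\subsection{Weak solutions}
Blow-downs of $w$ are not known in advance to be smooth or strictly convex. We therefore work in the class
\[\cW(n,k,c)=\{w\in C^{1,1}(\R^n)\cap W^{3,2}_{\rm loc}(\R^n):\ D^2w\in\cK(n,k,c)\ \text{a.e.}\}.\]
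For $n=1$ its elements are quadratic, so we assume $n\ge2$. For $w\in\cW$, mollification shows that \eqref{divfree} holds in the sense of distributions. Hence $L=\partial_i(G^{ij}\partial_j)$ is uniformly elliptic in divergence form. The functions $w_e$ and all affine functions are weak solutions of $L\phi=0$. Define the excess
\[E(y,\rho)=\inf_\ell\ \rho^{-n-2}\int_{B_\rho(y)}|Dw-\ell|^2,\]
where $\ell$ ranges over affine maps of $\R^n$. The following lemma is proved by the usual blow-up argument of partial regularity theory.

\begin{lem}\label{lem:eps}
There is $\e_0>0$ such that if $w\in\cW$ and $E(y,\rho)\le\e_0$, then $w$ is smooth near $y$ and $|D^3w(y)|\le C/\rho$.
\end{lem}

\begin{proof}
We claim that for suitable $\vartheta\in(0,\frac14)$ and $\e_1>0$, the bound $E(z,\rho)\le\e_1$ implies $E(z,\vartheta\rho)\le\vartheta E(z,\rho)$. Suppose this fails for every $\e_1$. After rescaling we get a sequence $w_s$ with $E_s=E(0,1)\to0$ and $E(0,\vartheta)>\vartheta E_s$.

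Let $\ell_s$ be the minimizing maps, and put $V_s=(Dw_s-\ell_s)/\sqrt{E_s}$. The components of $V_s$ solve $L_sV_s=0$, where $L_s$ is the operator of $w_s$. By Caccioppoli's inequality they are bounded in $W^{1,2}(B_{1/2})$. Along a subsequence, $D^2w_s$ therefore converges in $L^2(B_{1/2})$ to a constant matrix in $\cK$. Moreover $V_s\to V$ weakly in $W^{1,2}$ and strongly in $L^2$, and $V$ solves a uniformly elliptic equation with constant coefficients. Hence
\[\inf_\ell\ \vartheta^{-n-2}\int_{B_\vartheta}|V-\ell|^2\le C\vartheta^2 .\]
This is a contradiction once $C\vartheta<1$, and the claim follows.

Take $\e_0=2^{-n-2}\e_1$ and iterate the claim at each $z\in B_{\rho/2}(y)$. This gives $E(z,\rho')\le C\rho'/\rho$ for $\rho'\le\rho/2$. By Campanato's criterion, $D^2w$ is $C^{1/2}$ in $B_{\rho/4}(y)$ with a scale-invariant bound. Schauder theory for $G(D^2w)=0$ completes the proof.
\end{proof}

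Let $\Omega$ be the open set where $w$ is smooth, and let $\Sigma=\R^n\setminus\Omega$. By Poincar\'e's inequality, $E(y,\rho)\le C\rho^{2-n}\int_{B_\rho(y)}|D^3w|^2$. Since $|D^3w|^2\in L^1_{\rm loc}$, the right side tends to zero as $\rho\to0$ for $\mathcal H^{n-2}$-almost every $y$; see \cite[Section 2.4]{EG}. Hence
\begin{equation}\label{sing}
\mathcal H^{n-2}(\Sigma)=0 .
\end{equation}
In particular $\Omega$ is connected.

The next lemma is a case of the constant rank theorem of Caffarelli--Guan--Ma \cite{CGM}. We include a short proof in the viscosity form of \cite{BIS}.

\begin{lem}\label{lem:rank}
Either $\det D^2w\equiv0$ in $\Omega$, or $\det D^2w>0$ in $\Omega$.
\end{lem}

\begin{proof}
Suppose a smooth function $\varphi$ touches $\mu_1$ from below at a point where $0<\mu_1<\inf_{\cK}\mu_n$. Diagonalize $D^2w$ there, and let $r<n$ be the multiplicity of $\mu_1$. By the perturbation formula for the least eigenvalue \cite[Lemma 5]{BCD},
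\[w_{pqi}=\varphi_i\delta_{pq}\quad(p,q\le r),\qquad \varphi_{ii}\le w_{11ii}-2\sum_{p>r}\frac{w_{1pi}^2}{\mu_p-\mu_1}.\]
In the matrix $D^2w_1$, replace the first row and column by zero. Then change the $(n,n)$ entry so that the resulting matrix $X$ satisfies $G^{ij}X_{ij}=0$. We have $|X-D^2w_1|\le C|\nabla\varphi|$, and $X_{ip}=0$ for $p\le r$. By \eqref{Gconv},
\[Lw_{11}\le-G''(X,X)+C'|\nabla\varphi|\le2\sum_i\sum_{p>r}G^{ii}\frac{w_{1pi}^2}{\mu_p}+C''|\nabla\varphi|,\]
where $C'$ and $C''$ depend on a local bound for $D^3w$. Hence $L\varphi\le C''|\nabla\varphi|$.

If the lemma fails, there is a small ball in $\Omega$ on which $0<\mu_1<\inf_\cK\mu_n$, with a zero $y_0\in\Omega$ of $\mu_1$ on its boundary. By the inequality just proved, Hopf's barrier shows that $\mu_1$ grows at least linearly from $y_0$ into the ball. But $0\le\mu_1\le w_{ee}$, where $e$ is a unit null vector of $D^2w(y_0)$. The smooth nonnegative function $w_{ee}$ vanishes to second order at $y_0$, which is a contradiction.
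\end{proof}

\begin{lem}\label{lem:energy}
Suppose $\det D^2w>0$ in $\Omega$. Then $\Phi\in W^{1,2}_{\rm loc}(\R^n)$, and \eqref{super} holds weakly on all of $\R^n$. Moreover
\begin{equation}\label{energy}
\int_{B_R}|D^3w|^2\le CR^{n-2}\qquad\text{for all }R>0 .\end{equation}
\end{lem}

\begin{proof}
Let $\eta$ be Lipschitz with compact support in $\Omega$. Multiplying \eqref{super} by $\eta^2/\Phi$ and integrating by parts, we get
\begin{equation}\label{stab}
\int\eta^2\big(|D^3w|^2+|\nabla\log\Phi|^2\big)\le C\int|\nabla\eta|^2 .
\end{equation}
By \eqref{sing}, $\Sigma$ has zero capacity. Thus, on any given ball, there are Lipschitz functions $0\le\zeta_s\le1$ that vanish near $\Sigma$, tend to $1$ almost everywhere, and satisfy $\int|\nabla\zeta_s|^2\to0$. Testing with $\eta\zeta_s$ extends \eqref{stab} to all $\eta\in C_c^\infty(\R^n)$, which gives \eqref{energy}.

As $\Phi$ is bounded, \eqref{stab} shows that $\zeta_s\Phi$ is locally bounded in $W^{1,2}$. So $\Phi\in W^{1,2}_{\rm loc}$. Testing \eqref{super} with $\eta\zeta_s$, $\eta\ge0$, and letting $s\to\infty$ proves the weak inequality.
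\end{proof}

\subsection{The induction}

\begin{prop}\label{prop:liouville}
Every $w\in\cW(n,k,c)$ is a quadratic polynomial.
\end{prop}

\begin{proof}
We use induction on $k$, for all $n$ and $c$ at once. It is enough to show that
\begin{equation}\label{goal}
\liminf_{R\to\infty}E(0,R)=0 .
\end{equation}
Indeed, for fixed $y$ and $R\ge2|y|$ we have $E(y,R/2)\le2^{n+2}E(0,R)$. So \eqref{goal} and Lemma \ref{lem:eps} give $D^3w(y)=0$. By Lemma \ref{lem:rank} there are two cases. When $k=1$ the determinant is bounded away from zero on $\cK$, so only Case 2(a) occurs. This starts the induction.

\smallskip
\textbf{Case 1: $\det D^2w=0$ almost everywhere.} By the area formula, $Dw(\R^n)$ has measure zero. The function $w$ is convex, and $Dw(\R^n)$ contains the interior of the domain of its conjugate. This domain is convex and has empty interior, so it lies in a hyperplane. It also contains $Dw(\R^n)$. After a rotation, $w_1$ is therefore constant, and
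\[w=\text{const}\cdot y_1+\bar w(y_2,\dots,y_n).\]
By \eqref{split}, $\bar w\in\cW(n-1,k-1,0)$. The induction hypothesis shows that $w$ is quadratic.

\smallskip
\textbf{Case 2: $\det D^2w>0$ in $\Omega$.} Let $\Phi_0=\inf_\Omega\Phi$. By Lemma \ref{lem:energy}, $\Phi-\Phi_0$ is a nonnegative weak supersolution on $\R^n$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
\begin{equation}\label{harnack}
R^{-n}\int_{B_{2R}}(\Phi-\Phi_0)\le C\inf_{B_R\cap\Omega}(\Phi-\Phi_0)\to0\qquad\text{as }R\to\infty .
\end{equation}

\smallskip
\textbf{Case 2(a): $\Phi_0>0$.} Let $\eta\geq0$ be a cutoff that equals $1$ on $B_R$, is supported in $B_{2R}$, and has $|D^2\eta|\le CR^{-2}$. By \eqref{super} and \eqref{divfree},
\[\e^2\Phi_0\int_{B_R}|D^3w|^2\le-\int(\Phi-\Phi_0)\,G^{ij}\eta_{ij}\le CR^{-2}\int_{B_{2R}}(\Phi-\Phi_0).\]
The right side is $o(R^{n-2})$ by \eqref{harnack}. Poincar\'e's inequality then gives \eqref{goal}.

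\smallskip
\textbf{Case 2(b): $\Phi_0=0$.} Consider the blow-downs
\[w_R(y)=R^{-2}\big(w(Ry)-w(0)-R\,Dw(0)\cdot y\big).\]
They are locally bounded in $C^{1,1}$, and in $W^{3,2}$ by \eqref{energy}. Along a sequence $R\to\infty$, they converge in $C^1_{\rm loc}$ to a function $w_\infty\in W^{3,2}_{\rm loc}$, and their Hessians converge almost everywhere. Since $\cK$ is closed, $w_\infty\in\cW(n,k,c)$. By \eqref{harnack} and \eqref{Phidet}, $\det D^2w_\infty=0$ almost everywhere. Case 1 shows that $w_\infty$ is quadratic. Since $Dw_R\to Dw_\infty$ uniformly on $B_1$, we obtain \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Choose $A\ge1$ and $\delta>0$ such that $\la(D^2u)\in\cS(n,k,c)$ everywhere. The Legendre--Lewy transform $w$ of $u$ is smooth on $\R^n$ and belongs to $\cW(n,k,c)$. By Proposition \ref{prop:liouville}, $D^2w$ is constant. Hence so is $D^2u=(D^2w)^{-1}-KI$.
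\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Newton's inequalities, $q_1\ge q_2\ge\dots\ge q_k>0$ on $\Gamma_k$.

If $l=k-1$, put $\tilde u(x,z)=u(x)-\frac12z^2$ on $\R^{n+1}$. Then
\[\s_i(D^2\tilde u)=\s_i(D^2u)-\s_{i-1}(D^2u).\]
Since $q_k=1$, this is nonnegative for $1\le i\le k$ and vanishes for $i=k$.

If $l=k-2$, put $\tilde u(x,z_1,z_2)=u(x)+\frac12(z_1^2-z_2^2)$ on $\R^{n+2}$. Then $\s_1(D^2\tilde u)>0$, and for $i\ge2$
\[\s_i(D^2\tilde u)=\s_i(D^2u)-\s_{i-2}(D^2u).\]
Since $q_kq_{k-1}=1$, this is nonnegative for $2\le i\le k$ and vanishes for $i=k$.

In both cases $\tilde u$ is semi-convex, $\la(D^2\tilde u)\in\overline\Gamma_k$ and $\s_k(D^2\tilde u)=0$. One eigenvalue of $D^2\tilde u$ equals $-1$, so \eqref{lan} gives $\la_k(D^2\tilde u)\ge1/n$. By Theorem \ref{main2}, $\tilde u$ is quadratic, and therefore so is $u$.
\end{proof}

\end{document}
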